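\documentclass[12pt,reqno]{amsart}

\usepackage{a4,amsmath,amssymb,url}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\st}{\: : \:}
\newcommand{\kN}[2]{\,_{#1} #2}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PSL}{\mathrm{PSL}}

\setenumerate{label=\textup{(\roman*)}, ref=\roman*, widest=(iii), leftmargin=10mm}


\begin{document}

\title[Nilpotent quotients of subdirect products]{Every nilpotent group of class $d$ is a quotient of a subdirect product of $d+1$ perfect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the solvable quotients of subdirect products of $n$ perfect groups: they are exactly the nilpotent groups of class less than $n$. This settles a question of Kearnes, Mayr and Ru\v{s}kuc, who needed $2^d$ factors to reach class $d$. For powers of a prescribed perfect group we refine their bound $2^d$ to one that depends on a prime $p$, and we show that the refined bound is optimal for every $p$.
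\end{abstract}

\maketitle

\section{Introduction}

A subgroup of $G_1\times\dots\times G_n$ is called \emph{subdirect} if each of the projections $\pi_i$ maps it onto $G_i$. Such a subgroup need not be perfect when the factors are. D.~F.~Holt~\cite{holt}, who met these groups as kernels of actions on block systems, asked whether their solvable quotients are at least abelian.

Kearnes, Mayr and Ru\v{s}kuc~\cite[Corollary 2.3]{KMR} showed that a solvable quotient of a subdirect product of $n$ perfect groups is nilpotent of class at most $n-1$. Their main theorem~\cite[Theorem 4.2]{KMR} goes in the other direction. It says that if a perfect group $G$ has a normal subgroup $N$ with
\begin{equation}\label{eq:hyp}
\gamma_d(N)>[G,\kN{d}{N}],
\end{equation}
then some subdirect subgroup of $G^{2^d}$ has a nilpotent quotient of class $d$. They also found such groups $G$ for all $d$. Thus the number of perfect factors needed for class $d$ lies between $d+1$ and $2^d$, and the addendum to~\cite{KMR} leaves open whether $2^d$ can be lowered.

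As that addendum explains, the bound $n-1$ goes back to Gorchakov, and it holds for the quotient of any subdirect product of $n$ groups by a subdirect normal subgroup. In this generality Khukhro~\cite{khukhro} showed that the class is unbounded, and Gorchakov~\cite{gorchakov} that $n-1$ is attained. The factors in their examples are nilpotent. For infinitely many perfect factors there is no restriction on the finite quotients: Nahlus and Yang~\cite{NY} proved that every finite group is a quotient of an ultraproduct of finite perfect groups.

The question in~\cite{KMR} can be read in two ways, and this note answers both. If the factors may be chosen freely, then $d+1$ of them are enough, and the quotient can be prescribed up to isomorphism. Starting from a construction with nilpotent factors in Section~\ref{sec:nilp}, we prove in Section~\ref{sec:perfect} that \emph{every} nilpotent group $Q$ of class at most $n-1$ is the largest solvable quotient of a subdirect subgroup $S$ of $G^n$, for some perfect group $G$ (Theorem~\ref{thm:main}). Here $G$ is finite if $Q$ is, and $S$ is invariant under a group of automorphisms that induces $\Sym(n)$ on the factors.

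If instead $G$ is given and satisfies~\eqref{eq:hyp}, then the answer depends on the abelian group $Z:=\gamma_d(N)/[G,\kN{d}{N}]$. For a prime $p$ and $d\geq0$ put
\[
\rho_p(d):=(b+1)p^a,\quad\text{where } d=a(p-1)+b \text{ and } 0\leq b<p-1.
\]
So $\rho_2(d)=2^d$, while $\rho_p(d)=d+1$ for $p>d$. In Section~\ref{sec:given} we show that $\rho_p(d)$ factors suffice if $Z$ has an element of order $p$, and that $d+1$ suffice unless $d!$ annihilates $Z$ (Corollary~\ref{cor:upper}). In Section~\ref{sec:ex} we construct, for all $p$ and all $d\geq2$, a finite perfect group with $|Z|=p$, and in Section~\ref{sec:lower} we prove that it needs $\rho_p(d)$ factors (Theorem~\ref{thm:lower}). In particular, under hypothesis~\eqref{eq:hyp} alone the number $2^d$ is best possible.

Our notation follows~\cite{KMR}. Thus $[n]:=\{1,\dots,n\}$, $x^y:=y^{-1}xy$ and $[x,y]:=x^{-1}x^y$. Longer commutators are left normed, and $G=\gamma_1(G)\geq\gamma_2(G)\geq\dots$ is the lower central series. For $N\unlhd G$ we set $[G,\kN{0}{N}]:=G$ and $[G,\kN{k+1}{N}]:=\bigl[[G,\kN{k}{N}],N\bigr]$. Groups act on the right. We shall use the inclusions
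\begin{equation}\label{eq:incl}
\gamma_d(N)\leq[G,\kN{d-1}{N}],\qquad [G,\gamma_d(N)]\leq[G,\kN{d}{N}].
\end{equation}
The first is clear, and the second is a case of [C2] in~\cite{KMR}. The second shows that $Z$ is indeed abelian.

\section{A construction with nilpotent factors}
\label{sec:nilp}

We first ignore perfectness. The next lemma is a version of Gorchakov's theorem~\cite{gorchakov} in which the quotient is prescribed. Its proof is the familiar argument with deletions of variables from the theory of varieties (see~\cite[Chapter 3]{neumann}).

If $\Sym(n)$ acts on a group $C$ by automorphisms, we let it act on $C^n$ by the rule
\begin{equation}\label{eq:twist}
\pi_{i\sigma}(c^\sigma)=\pi_i(c)^\sigma\qquad(c\in C^n,\ i\in[n],\ \sigma\in\Sym(n)).
\end{equation}

\begin{lem}\label{lem:nilp}
Let $Q$ be nilpotent of class at most $n-1$. There are a nilpotent group $C$ and subgroups $D_0\unlhd S_0\leq C^n$ with the following properties.
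\begin{enumerate}
\item $D_0$ contains the diagonal of $C^n$, and $S_0/D_0\cong Q$.
\item If $Q$ is finite, or finitely generated, then so is $C$.
\item $\Sym(n)$ acts on $C$ in such a way that the action~\eqref{eq:twist} preserves $S_0$ and $D_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a generating set $X$ of $Q$, finite if possible. Let $W$ be the free group in the variety generated by $Q$ on the symbols $x_j$, where $x\in X$ and $0\leq j\leq n$. Let $C$ be the subgroup generated by the $x_j$ with $j\geq1$. Then $\gamma_n(W)=1$. Finitely generated groups in the variety generated by a finite group are finite, so (ii) holds.

For $i\in[n]$ let $\phi_i\colon W\to C$ be the homomorphism that is the identity on $C$ and sends $x_0$ to $x_i$ for all $x\in X$. We claim that
\[
\phi:=(\phi_1,\dots,\phi_n)\colon W\to C^n
\]
is injective. Let $\epsilon_i$ be the endomorphism of $W$ that sends $x_i$ to $x_0$ for all $x\in X$ and fixes the other generators. The $\epsilon_i$ commute with each other. Also $\epsilon_i(\phi_i(w))=\epsilon_i(w)$ for $w\in W$, so every $\epsilon_i$ kills $\ker\phi$.

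Suppose that $w\in\ker\phi\cap\gamma_k(W)$ with $k<n$. The abelian group $\gamma_k(W)/\gamma_{k+1}(W)$ is generated by the commutators of weight $k$ in the generators. Each of these misses some subscript $i\in[n]$ and is therefore fixed by $\epsilon_i$. Hence the endomorphism $(1-\epsilon_1)\cdots(1-\epsilon_n)$ of this abelian group is zero. But it fixes the coset of $w$, so $w\in\gamma_{k+1}(W)$. By induction $\ker\phi\leq\gamma_n(W)=1$, as claimed.

Define an epimorphism $\theta\colon W\to Q$ by $\theta(x_0):=x$ and $\theta(x_j):=1$ for $j\geq1$. Put $S_0:=\phi(W)$ and $D_0:=\phi(\ker\theta)$. Then $S_0/D_0\cong Q$, and $D_0$ contains the diagonal $\phi(C)$. This is (i).

Finally, let $\Sym(n)$ act on $W$ by $x_0^\sigma:=x_0$ and $x_j^\sigma:=x_{j\sigma}$ for $j\geq1$. Checking on generators gives $\phi_{i\sigma}(w^\sigma)=\phi_i(w)^\sigma$ and $\theta(w^\sigma)=\theta(w)$, which proves (iii).
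\end{proof}

\section{Making the factors perfect}
\label{sec:perfect}

We now show that the factors in such an example can be made perfect without changing either their number or the quotient. For this we fix a non-abelian simple group $H$ acting on a set $\Omega$, and attach to a group $X$ a subgroup $X^\sharp$ of $X^\Omega$. There are two settings.

\begin{enumerate}[leftmargin=12mm]
\item[(F)] $\Omega$ is finite and $H$ is $2$-transitive on it, for instance $H=\mathrm{Alt}(\Omega)$ with $|\Omega|\geq5$. We only admit groups $X$ whose exponent divides $|\Omega|$, and we put
\[
X^\sharp:=\Bigl\{f\in X^\Omega\st \prod_{\omega\in\Omega}f(\omega)\in X'\Bigr\}.
\]
The order of the factors in the product does not matter.
\item[(I)] $\Omega$ is the Cantor set $\{0,1\}^\N$ and $H$ is Thompson's group $V$. All groups $X$ are admitted, and $X^\sharp$ is the group of locally constant functions $\Omega\to X$.
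\end{enumerate}

By a \emph{cone} we mean the set of all sequences with a given non-empty finite prefix. Apart from simplicity, we only use that $V$ is finitely generated and can map any cone onto any other; see~\cite{CFP}.

The groups $X^\sharp\rtimes H$ are well known. In setting (F) they are derived subgroups of wreath products. In setting (I) they are labelled Thompson groups~\cite{WWZZ}, which are even acyclic~\cite{PW}. We prove the little that we need.

\begin{lem}\label{lem:sharp}
In both settings the following hold.
\begin{enumerate}
\item $X^\sharp$ is $H$-invariant and contains the constant functions. If $X\unlhd Y$, then $X^\sharp$ is normalized by the constant functions with values in $Y$.
\item A homomorphism $X\to Y$ induces a homomorphism $X^\sharp\to Y^\sharp$, which is onto if the former is.
\item $X^\sharp=[X^\sharp,H]$. Hence $X^\sharp\rtimes H$ is perfect.
\item If $X$ is finitely generated, then so is $X^\sharp\rtimes H$.
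\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is clear, and so is (ii) except for surjectivity in setting (F). There we lift $f\in Y^\sharp$ to $X^\Omega$ arbitrarily. As $X'$ maps onto $Y'$, changing one value of the lift by an element of the kernel moves it into $X^\sharp$.

For $x\in X$ and $U\subseteq\Omega$ let $x_U$ be the function with value $x$ on $U$ and $1$ elsewhere. We write $x_\alpha$ for $x_{\{\alpha\}}$.

In setting (F), let $\alpha,\beta,\gamma$ range over triples of distinct points. The subgroup generated by the elements $x_\alpha x_\beta^{-1}$ contains
\[
[x_\alpha x_\beta^{-1},y_\alpha y_\gamma^{-1}]=[x,y]_\alpha.
\]
So it contains $(X')^\Omega$, and therefore it equals $X^\sharp$. If $h\in H$ fixes $\gamma$ and maps $\beta$ to $\alpha$, then $x_\alpha x_\beta^{-1}=[x_\beta x_\gamma^{-1},h]$. This proves (iii). For (iv), note that $X^\sharp$ is generated by the $x_\alpha x_\beta^{-1}$ with $x$ in a generating set of $X$ together with their conjugates under $X^\sharp$; more directly, a finitely generated $X$ of finite exponent has $X/X'$ finite, so $X^\sharp$ has finite index in $X^\Omega$.

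In setting (I), $X^\sharp$ is generated by the $x_U$ with $U$ a cone. For fixed $x$ these elements are conjugate under $H$, which gives (iv). Split a cone $U$ into two cones $U_0,U_1$ and take $h\in H$ with $U_0h=U$. Then $x_{U_1}=x_{U_0}^{-1}x_U=[x_{U_0},h]$, and (iii) follows.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $D_0\unlhd S_0\leq C^n$ with $D_0$ subdirect, where $C$ is admitted in the chosen setting, and let $G:=C^\sharp\rtimes H$. Identify $(C^n)^\Omega$ with $(C^\Omega)^n$, regard $S_0$ as a group of constant functions, and embed $H$ diagonally in $G^n$. Then
\[
D:=D_0^\sharp H\quad\text{and}\quad S:=S_0D
\]
are subdirect subgroups of $G^n$. The group $D$ is perfect and normal in $S$, and $S/D\cong S_0/D_0$. If $D_0$ contains the diagonal of $C^n$, then $D$ contains the diagonal of $G^n$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sharp}, each projection maps $D_0^\sharp$ onto $C^\sharp$ and maps $S_0$ into $C^\sharp$. So $S\subseteq G^n$, and $D\cong D_0^\sharp\rtimes H$ is perfect and subdirect. The group $S_0$ normalizes $D_0^\sharp$ and centralizes $H$. Hence $S$ is a group with $D\unlhd S$. Since $S_0\cap D=S_0\cap D_0^\sharp=D_0$, we get $S/D\cong S_0/D_0$. The last assertion follows by applying Lemma~\ref{lem:sharp}(ii) to the diagonal map $C\to D_0$.
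\end{proof}

The two constructions together give the main result.

\begin{thm}\label{thm:main}
Let $n\in\N$ and let $Q$ be a nilpotent group of class at most $n-1$. There are a perfect group $G$ and a subgroup $S\leq G^n$, containing the diagonal, whose largest solvable quotient is isomorphic to $Q$. Moreover:
\begin{enumerate}
\item if $Q$ is finite, or finitely generated, then so are $G$ and $S$;
\item $S$ is invariant under an action of $\Sym(n)$ on $G^n$ by automorphisms that permutes the direct factors in the natural way.
\end{enumerate}
\end{thm}

\begin{proof}
Take $C,S_0,D_0$ from Lemma~\ref{lem:nilp}. If $Q$ is finite, use setting (F) with $H=\mathrm{Alt}(\Omega)$, where $|\Omega|\geq5$ is a multiple of the exponent of $C$. Otherwise use setting (I). Lemma~\ref{lem:transfer} yields $G$, $S$ and $D$ with $S/D\cong Q$. Since $D$ is perfect, every solvable quotient of $S$ is a quotient of $S/D$.

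If $Q$ is finite, then so is $G$. If $Q$ is finitely generated, then so is the nilpotent group $C^n$, and hence so are its subgroups $S_0$ and $D_0$. Now (i) follows from Lemma~\ref{lem:sharp}(iv).

Let $\Sym(n)$ act pointwise on $C^\sharp$ and trivially on $H$. This defines an action on $G$, and hence one on $G^n$ by~\eqref{eq:twist}. The latter fixes the diagonal copy of $H$, and it preserves $S_0$ and $D_0^\sharp$ by Lemma~\ref{lem:nilp}(iii). This proves (ii).
\end{proof}

Combining this with the upper bound~\cite[Corollary 2.3]{KMR} quoted in the introduction, we obtain:

\begin{cor}\label{cor:class}
A group is a solvable quotient of a subdirect product of $n$ perfect groups if and only if it is nilpotent of class at most $n-1$. The same holds within the class of finite groups.
\end{cor}

\begin{rem}
The examples occur in the situation that prompted Holt's question. Let $Q$ be finite. Then $S\rtimes\Sym(n)$ acts faithfully and transitively on $G\times[n]$ by
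\[
(g,i)s:=(g\pi_i(s),i),\qquad (g,i)\sigma:=(g^\sigma,i\sigma).
\]
The $n$ sets $G\times\{i\}$ form a block system, and the kernel of the action on the blocks is $S$. This kernel induces a perfect group on each block and has largest solvable quotient $Q$.
\end{rem}

\section{Powers of a given perfect group}
\label{sec:given}

In this section $G$ is a perfect group, $N\unlhd G$, $d\in\N$ and $Z:=\gamma_d(N)/[G,\kN{d}{N}]$.

We recall the construction of~\cite{KMR}. Let $\P$ be the power set of $[d]$, in the short-lex order, so that smaller sets come first. For $A\in\P$ and $u\in G$, let $\Delta_A(u)\in G^\P$ have value $u$ at the supersets of $A$ and value $1$ elsewhere. Then
\[
[\Delta_A(u),\Delta_B(v)]=\Delta_{A\cup B}([u,v]).
\]
By~\cite[Lemmas 3.3 and 4.1]{KMR}, the ordered product
\[
\Gamma:=\Delta_\emptyset(G)\prod_{A\neq\emptyset}\Delta_A\bigl(\gamma_{|A|}(N)\bigr)
\]
is a subgroup of $G^\P$, and
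\begin{equation}\label{eq:lcs}
\gamma_{d+1}(\Gamma)=\prod_{A\in\P}\Delta_A\bigl([G,\kN{|A|}{N}]\bigr).
\end{equation}
Suppose that $\Delta_{[d]}(v)=\prod_A\Delta_A(u_A)$. Evaluating at the sets of $\P$ in increasing order shows that $u_A=1$ for $A\neq[d]$ and that $u_{[d]}=v$. Therefore
\begin{equation}\label{eq:top}
\Delta_{[d]}(v)\in\gamma_{d+1}(\Gamma)\iff v\in[G,\kN{d}{N}].
\end{equation}

We save factors by passing to the elements of $\Gamma$ that have some symmetry. In other language, $\Gamma$ is a Host--Kra cube group, and we pass to polynomial maps on a box, in the spirit of Hall and Petresco; see~\cite[Section 6]{GT}. Polynomial sequences were also used in~\cite{BHMS} to construct subdirect products of free groups.

\begin{thm}\label{thm:upper}
Let $d=d_1+\dots+d_m$ with $d_j\in\N$, and suppose that $e:=d_1!\cdots d_m!$ does not annihilate $Z$. Then for $n:=(d_1+1)\cdots(d_m+1)$ there is a subdirect subgroup of $G^n$ with a nilpotent quotient of class $d$.
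\end{thm}

\begin{proof}
Partition $[d]$ into sets $I_1,\dots,I_m$ with $|I_j|=d_j$. Let $S$ be the subgroup of all $s\in\Gamma$ for which $s(B)$ depends only on the tuple $(|B\cap I_1|,\dots,|B\cap I_m|)$. There are $n$ such tuples, and $S$ contains the diagonal. Deleting repeated coordinates therefore identifies $S$ with a subdirect subgroup of $G^n$.

The abelian group $Z$ is generated by the images of the commutators $u=[g_1,\dots,g_d]$ with $g_k\in N$. Choose one with $u^e\notin[G,\kN{d}{N}]$. For $k\in[d]$ let $I(k)$ be the part containing $k$, and put
\[
s_k:=\prod_{i\in I(k)}\Delta_{\{i\}}(g_k).
\]
Then $s_k(B)=g_k^{|B\cap I(k)|}$, so $s_k\in S$. Commutators of weight $d$ are multilinear modulo $\gamma_{d+1}(\Gamma)$, and hence
\[
[s_1,\dots,s_d]\equiv\prod_{i_1\in I(1),\dots,i_d\in I(d)}\Delta_{\{i_1,\dots,i_d\}}(u)\pmod{\gamma_{d+1}(\Gamma)}.
\]
By~\eqref{eq:incl} and~\eqref{eq:lcs}, the factors in which two of the $i_k$ coincide lie in $\gamma_{d+1}(\Gamma)$. There are exactly $e$ other factors. So $[s_1,\dots,s_d]\equiv\Delta_{[d]}(u^e)$, which is not in $\gamma_{d+1}(\Gamma)$ by~\eqref{eq:top}. Thus the image of $S$ in $\Gamma/\gamma_{d+1}(\Gamma)$ has class exactly $d$.
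\end{proof}

The case $d_1=\dots=d_m=1$ is the theorem of Kearnes, Mayr and Ru\v{s}kuc. Other partitions give the following.

\begin{cor}\label{cor:upper}
There is a subdirect subgroup of $G^n$ with a nilpotent quotient of class $d$ in each of the following cases:
\begin{enumerate}
\item $d!$ does not annihilate $Z$, and $n=d+1$;
\item $Z$ has an element of prime order $p$, and $n=\rho_p(d)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i) take $m=1$. For (ii) write $d=a(p-1)+b$ with $0\leq b<p-1$. Take $a$ parts equal to $p-1$ and, if $b>0$, one part equal to $b$. Then $e$ is prime to $p$.
\end{proof}

\section{A family of extremal examples}
\label{sec:ex}

Fix a prime $p$ and an integer $d\geq2$. We construct a group for which Corollary~\ref{cor:upper}(ii) will turn out to be sharp.

Let $R:=\Z/p^d\Z$, and let $A$ be the multiplicative group $1+pR$, of order $p^{d-1}$. By Dirichlet's theorem there are distinct primes $\ell_1,\ell_2\geq5$ with $\ell_k\equiv-1\pmod{p^d}$. The simple group $H_k:=\PSL_2(\ell_k)$ acts $2$-transitively on the projective line $\Omega_k$, whose size is divisible by $p^d$. The translations form a Sylow $\ell_k$-subgroup $T_k$ of $H_k$, with orbits $\{\infty\}$ and $\Omega_k\setminus\{\infty\}$. Define
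\begin{align*}
B&:=\Bigl\{\lambda\in A^{\Omega_1}\st\prod_{\omega}\lambda(\omega)=1\Bigr\},\qquad K:=B\rtimes H_1,\\
L&:=\Bigl\{f\in R^{\Omega_1}\st\sum_{\omega}f(\omega)\in pR\Bigr\},\\
M&:=\Bigl\{m\in L^{\Omega_2}\st\sum_{\omega}m(\omega)=0\Bigr\}.
\end{align*}
The group $K$ acts on $L$, with $B$ multiplying pointwise and $H_1$ permuting the coordinates. So $M$ is a module for $K\times H_2$, and we set
\[
G:=M\rtimes(K\times H_2).
\]

We write $M$ additively and view it as a submodule of $\widehat M:=R^{\Omega_1\times\Omega_2}$. It contains the constant function $y$ with value $1$, and $z:=p^{d-1}y$ has order $p$. We identify $A$ with the group of constant functions in $B$. It is central in $K\times H_2$ and acts on $M$ by scalars. Finally, let
\[
M_0:=M\cap p\widehat M,\qquad N:=(Ry+M_0)\rtimes A.
\]

\begin{lem}\label{lem:G}
The groups just defined satisfy:
\begin{enumerate}
\item $G$ is perfect, and $M=[M,H_2]$;
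\item $N\unlhd G$ and $[G,\kN{d}{N}]=1$;
\item $\gamma_d(N)=\langle z\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In setting (F) we have $B=A^\sharp$ with respect to $H_1$, and $M=L^\sharp$ with respect to $H_2$. Now apply Lemma~\ref{lem:sharp}(iii).

(ii) The group $G$ fixes $y$ modulo $M_0$, and $[M,A]\leq M_0$. So $N/M_0$ is central in $G/M_0$. Hence $N\unlhd G$ and $[G,N]\leq p\widehat M$. As $N$ acts on $M$ through $A$, induction gives $[G,\kN{k}{N}]\leq p^k\widehat M$ for all $k\geq1$, and $p^d\widehat M=0$.

(iii) For $k\geq2$ we have $\gamma_k(N)=p^{k-1}(Ry+M_0)$, and $p^{d-1}M_0=0$.
\end{proof}

Let $O:=MB$. This is a normal $p$-subgroup of $G$ with $G/O\cong H_1\times H_2$. The group $T_0:=T_1\times T_2$ has order prime to $p$. We shall need the centralizers
\[
U:=C_M(T_0)\quad\text{and}\quad C:=C_O(T_0).
\]

\begin{lem}\label{lem:C}
We have $C=U\rtimes A$ and $y\in U$. For each $m\in U$, all values of $m\in\widehat M$ have the same residue $u(m)\in\F_p$ modulo $p$.
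\end{lem}

\begin{proof}
Clearly $C=U\rtimes C_B(T_1)$ and $y\in U$. An element $\lambda\in C_B(T_1)$ has a single value $\lambda_0$ away from $\infty$, and $\lambda(\infty)=\lambda_0^{-\ell_1}=\lambda_0$. So $C_B(T_1)=A$. In the same way, every $m\in U$ is a constant function $\Omega_2\to L$. Its value $f$ is fixed by $T_1$, so $f$ has a single value $f_0$ away from $\infty$. The condition $f\in L$ now reads $f(\infty)-f_0\in pR$.
\end{proof}

In particular, $p^{d-1}m=u(m)z$ for $m\in U$. For $c=\lambda m\in C$, meaning the product in $G$ of $\lambda\in A$ and $m\in U$, put $u(c):=u(m)$, and define $x(c)\in\F_p$ by $\lambda\equiv1+px(c)\pmod{p^2}$. For $c,c'\in C$ let
\[
\beta(c,c'):=u(c)x(c')-u(c')x(c).
\]
If $c'$ is the product of $\lambda'$ and $m'$, then $[c,c']$ is the element $(\lambda'-1)m-(\lambda-1)m'$ of $U$. Consequently, for $m\in U$ and $c,c',c_1,c_2,\ldots\in C$,
\begin{align}
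p^{d-1-k}[m,c_1,\dots,c_k]&=u(m)\,x(c_1)\cdots x(c_k)\,z&&(0\leq k\leq d-1),\label{eq:c1}\\
p^{d-2-k}[c,c',c_1,\dots,c_k]&=\beta(c,c')\,x(c_1)\cdots x(c_k)\,z&&(0\leq k\leq d-2).\label{eq:c2}
\end{align}

\section{The lower bound}
\label{sec:lower}

We keep the notation of Section~\ref{sec:ex}. The subdirect subgroups of $G^n$ considered below are arbitrary; they need not contain the diagonal. We first reduce them to subgroups of $C^n$, and then turn~\eqref{eq:c1} and~\eqref{eq:c2} into statements about polynomials over $\F_p$.

The reduction uses the Schur--Zassenhaus theorem and two standard facts about the action of a $p'$-group $T$ on a finite $p$-group $P$: we have $P=C_P(T)[P,T]$, and $C_P(T)$ maps onto $C_{P/P_0}(T)$ for every $T$-invariant $P_0\unlhd P$. See~\cite[Sections 6.2 and 8.2]{KS}.

\begin{lem}\label{lem:red}
Let $S\leq G^n$ be subdirect, and let $D\unlhd S$ with $S/D$ solvable. After conjugating $S$ and $D$ by a suitable element of $G^n$, the following hold:
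\begin{enumerate}
\item $S=(S\cap C^n)D$;
\item $D\cap C^n$ is subdirect in $C^n$;
\item $D\cap U^n$ is subdirect in $U^n$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with a general observation. Let $J$ be a finite group with a solvable normal subgroup $P$ such that $J/P$ is a direct product of non-abelian simple groups, and let $E\leq J^n$ be subdirect. Then $E/(E\cap P^n)$ is a subdirect product of non-abelian simple groups, hence a direct product of some of them. Its quotient $J/\pi_i(E\cap P^n)$ therefore has no non-trivial solvable normal subgroup. So $E\cap P^n$ is subdirect in $P^n$.

Since $G$ is perfect and $S/D$ is solvable, $D$ is subdirect in $G^n$. By the observation, $D\cap O^n$ is subdirect in $O^n$. Also $S/(S\cap O^n)$ is perfect, so that $S=(S\cap O^n)D$.

Next we show that $D\cap M^n$ is subdirect in $M^n$. The subgroup $MH_2$ is normal in $G$ with quotient $K$. Let $E:=D\cap(MH_2)^n$. Then $D/E$ is a subdirect power of $K$, so its only non-abelian composition factor is $H_1\not\cong H_2$. Hence its quotient $G/\pi_i(E)$ has no composition factor $H_2$, and so $\pi_i(E)M=MH_2$. Since $\pi_i(E)$ is normal in $G$, it contains $[M,\pi_i(E)]=[M,H_2]=M$. Thus $E$ is subdirect in $(MH_2)^n$. The observation, with $J=MH_2$ and $P=M$, shows that $D\cap M^n=E\cap M^n$ is subdirect in $M^n$.

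The group $\overline D:=D/(D\cap O^n)$ is a direct product of copies of $H_1$ and $H_2$. Choose a Sylow $\ell_k$-subgroup in each copy of $H_k$, and lift the product of these to a $p'$-subgroup $T\leq D$ by the Schur--Zassenhaus theorem. The epimorphism $\overline D\to H_1\times H_2$ induced by $\pi_i$ maps one copy of $H_1$ onto $H_1$ and one copy of $H_2$ onto $H_2$, and it kills all the others. So $\pi_i(T)O$ is conjugate to $T_0O$. By the Schur--Zassenhaus theorem again, $\pi_i(T)$ is conjugate to $T_0$. After conjugating in $G^n$ we may assume that $\pi_i(T)=T_0$ for all $i$.

Now the centralizer of $T$ in $O^n$ is $C^n$. Since $T\leq D\unlhd S$, coprime action gives
\[
S\cap O^n=(S\cap C^n)[S\cap O^n,T]\leq(S\cap C^n)D,
\]
which proves (i). The epimorphisms $D\cap O^n\to O$ and $D\cap M^n\to M$ given by $\pi_i$ remain onto when we pass to fixed points of $T$. This is (ii) and (iii).
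\end{proof}

The ratio $\rho_p(k+1)/\rho_p(k)$ equals $(b+2)/(b+1)$, where $b$ is the remainder of $k$ modulo $p-1$. For $j\leq p-1$, any $j$ consecutive integers have distinct remainders, so the product of their ratios is at most $\frac21\cdot\frac32\cdots\frac{j+1}{j}$. Therefore
\begin{equation}\label{eq:rho}
\rho_p(k+j)\leq(j+1)\rho_p(k)\qquad(k\geq0,\ 0\leq j\leq p-1).
\end{equation}

The next lemma is the classical minimum distance bound for generalized Reed--Muller codes~\cite{KLP}, in dual form. We include the short proof.

\begin{lem}\label{lem:RM}
Let $X=\F_p^r$ and $k\geq0$. Let $g\colon X\to\F_p$ be a non-zero function such that $\sum_{\xi\in X}g(\xi)f(\xi)=0$ for every polynomial $f$ of degree less than $k$. Then the support of $g$ has at least $\rho_p(k)$ points.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $k\geq1$ and let $Y$ be the support of $g$. Taking $f=1$ shows that $|Y|\geq2$. So some coordinate function $h$ takes exactly $j+1$ values on $Y$, with $1\leq j\leq p-1$. If $j\geq k$, then $|Y|\geq k+1\geq\rho_p(k)$ by~\eqref{eq:rho}.

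Otherwise let $a_0$ be a value that $h$ takes least often on $Y$, and let $a_1,\dots,a_j$ be the other values. The function $(h-a_1)\cdots(h-a_j)g$ is non-zero, is supported on at most $|Y|/(j+1)$ points, and satisfies the hypothesis with $k-j$ in place of $k$. Hence $|Y|\geq(j+1)\rho_p(k-j)\geq\rho_p(k)$.
\end{proof}

\begin{thm}\label{thm:lower}
Let $p$ be a prime and $d\geq2$. The finite perfect group $G$ of Section~\ref{sec:ex} has a normal subgroup $N$ with $|\gamma_d(N):[G,\kN{d}{N}]|=p$. There is a subdirect subgroup of $G^n$ with a nilpotent quotient of class $d$ if and only if $n\geq\rho_p(d)$.
\end{thm}

\begin{proof}
The first assertion is Lemma~\ref{lem:G}. Corollary~\ref{cor:upper} provides the required subgroup for $n=\rho_p(d)$, and repeating a coordinate provides it for all larger $n$.

Conversely, let $S\leq G^n$ be subdirect and let $S/D$ be nilpotent of class $d$. We may assume the conclusions of Lemma~\ref{lem:red}. Put $S_C:=S\cap C^n$ and $D_C:=D\cap C^n$. For $s,s'\in S_C$ we abbreviate
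\[
u_i(s):=u(\pi_i(s)),\quad x_i(s):=x(\pi_i(s)),\quad \beta_i(s,s'):=\beta(\pi_i(s),\pi_i(s')).
\]
We regard $x_1,\dots,x_n$ as points of the space $X:=\F_p^{S_C}$. The monomials of degree $k$ on $X$ are the functions $\xi\mapsto\xi(s_1)\cdots\xi(s_k)$ with $s_1,\dots,s_k\in S_C$.

By Lemma~\ref{lem:red}(i) there are $t_1,\dots,t_d\in S_C$ with $t:=[t_1,\dots,t_d]\notin D$. By~\eqref{eq:c2}, $t$ lies in $\langle z\rangle^n$, which we identify with $\F_p^n$. Choose $w=(w_1,\dots,w_n)\in\F_p^n$ orthogonal to the subspace $D\cap\langle z\rangle^n$ but not to $t$. Thus
\begin{equation}\label{eq:w0}
\sum_iw_i\,\beta_i(t_1,t_2)\,x_i(t_3)\cdots x_i(t_d)\neq0.
\end{equation}
Any power of a commutator in $S$ whose first entry is in $D$ lies in $D$. So~\eqref{eq:c1} and~\eqref{eq:c2}, applied in each coordinate, show that for polynomials $f$ on $X$
\begin{align}
\sum_iw_i\,u_i(m)f(x_i)&=0&&(m\in D\cap U^n,\ \deg f\leq d-1),\label{eq:w1}\\
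\sum_iw_i\,\beta_i(s,s')f(x_i)&=0&&(s\in D_C,\ s'\in S_C,\ \deg f\leq d-2).\label{eq:w2}
\end{align}
For $\xi\in X$ let $I_\xi:=\{i\in[n]\st w_i\neq0,\ x_i=\xi\}$. These sets are pairwise disjoint. We distinguish two cases.

Suppose first that some $I_\xi$ is a singleton $\{j\}$. By Lemma~\ref{lem:red}(iii) there is $m\in D\cap U^n$ with $\pi_j(m)=y$. The function
\[
g(\eta):=\sum_{i\in I_\eta}w_iu_i(m)
\]
has $g(\xi)=w_j\neq0$. By~\eqref{eq:w1} and Lemma~\ref{lem:RM}, at least $\rho_p(d)$ of the sets $I_\eta$ are non-empty. Hence $n\geq\rho_p(d)$.

Now suppose that every non-empty $I_\xi$ has at least two elements. For $\xi\in X$ and $s,s'\in S_C$ put $v_\xi(s):=\sum_{i\in I_\xi}w_iu_i(s)$ and
\[
b_\xi(s,s'):=\sum_{i\in I_\xi}w_i\beta_i(s,s')=v_\xi(s)\xi(s')-v_\xi(s')\xi(s).
\]
By~\eqref{eq:w0} there is $\xi$ with $b_\xi(t_1,t_2)\neq0$. This $\xi$ is one of the $x_i$, so Lemma~\ref{lem:red}(ii) provides $s\in D_C$ with $\xi(s)=1$. Expanding both sides gives
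\[
b_\xi(t_1,t_2)\,\xi(s)=b_\xi(s,t_2)\,\xi(t_1)-b_\xi(s,t_1)\,\xi(t_2).
\]
So $b_\xi(s,t_k)\neq0$ for some $k\in\{1,2\}$, and the function $g(\eta):=b_\eta(s,t_k)$ is non-zero. By~\eqref{eq:w2} and Lemma~\ref{lem:RM}, at least $\rho_p(d-1)$ of the sets $I_\eta$ are non-empty. Hence $n\geq2\rho_p(d-1)\geq\rho_p(d)$ by~\eqref{eq:rho}.
\end{proof}

\begin{cor}
For every prime $p$ and every $d\geq2$, the number $\rho_p(d)$ in Corollary~\textup{\ref{cor:upper}(ii)} is best possible, even for finite groups. In particular, the number $2^d$ in~\cite[Theorem 4.2]{KMR} cannot be reduced without strengthening the hypothesis.
\end{cor}

\begin{rem}
Theorem~\ref{thm:upper} is thus optimal, as a bound in terms of $d$ and the exponent of $Z$, whenever that exponent is a prime. By Corollary~\ref{cor:class} it is also optimal whenever $d!$ does not annihilate $Z$. We have not determined whether it is optimal for composite exponents that divide $d!$.
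\end{rem}

\end{document}
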